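# A Short Proof of the PUBR Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender designs an experiment for a receiver who may break ties against her. Lipnowski, Ravid, and Shishkin show that she earns her Bayesian persuasion value in every equilibrium if the relevant actions are "potentially unique best responses" (PUBR). Their theorem requires a strong form of this property, or finitely many actions, or finitely many states. I give a short, elementary proof that treats the three cases at once and shows that none of these restrictions is needed. Their uniqueness theorem for ordered models follows as a corollary.

## 1. The Setup

The persuasion value of Kamenica and Gentzkow (2011) is computed on the premise that an indifferent receiver does what the sender likes best. Lipnowski, Ravid, and Shishkin (2024), hereafter LRS, ask when the sender obtains this value in all equilibria. Their main answer is the PUBR theorem. Its proof is brief in finite models and much heavier in general ones. This paper gives a general proof that is about as brief as the finite one.

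The model is that of LRS. A state $\theta\in\Theta$ has prior $\mu_0\in\Delta\Theta$, with support $\Theta_0$. A sender (S, she) publicly chooses an experiment, that is, a measurable map $\psi:\Theta\to\Delta M$. A receiver (R, he) sees the experiment and its message and takes an action $a\in A$. The spaces $A$ and $\Theta$ are nontrivial, compact, and metrizable, and the payoffs $u_S,u_R:A\times\Theta\to\mathbb R$ are continuous. The message space $M$ is Polish. If it is countable, then $\Theta$ is finite and $|M|\ge|\Theta|$. After adding a constant, assume $u_S\ge0$.

Beliefs carry the weak topology, and inequalities between measures hold set by set. Write $u_i(a,\mu)=\int u_i(a,\cdot)\,d\mu$, and let $A_R^*(\mu)$ be the set of maximizers of $u_R(\cdot,\mu)$. At belief $\mu$, favorable and adversarial tie-breaking give S
$$
v(\mu)=\max_{a\in A_R^*(\mu)}u_S(a,\mu)
\qquad\text{and}\qquad
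w(\mu)=\min_{a\in A_R^*(\mu)}u_S(a,\mu).
$$
An **information policy** is a distribution $p\in\Delta\Delta\Theta$ with $\int\mu\,dp(\mu)=\mu_0$. With $\mathcal I(\mu_0)$ denoting the set of policies, put
$$
\hat v(\mu_0)=\max_{p\in\mathcal I(\mu_0)}\int v\,dp,
\qquad
\hat w(\mu_0)=\sup_{p\in\mathcal I(\mu_0)}\int w\,dp.
$$
S's equilibrium payoffs lie between these numbers, so the task is to show that $\hat w(\mu_0)\ge\hat v(\mu_0)$.

The natural plan is to tilt each posterior toward a *witness*, a belief at which the action S wants is uniquely optimal. With infinitely many states, the prior may be unable to supply the witness. Suppose the prior is uniform on $[0,1]$ and R guesses the state under quadratic loss. The only witness for action $1$ is $\delta_1$, and no positive multiple of $\delta_1$ lies below the prior. A second difficulty is that witnesses must be chosen measurably across posteriors.

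One device removes both difficulties. I fix in advance a countable list of tilts that the prior can supply, and apply to each posterior the first tilt that works.

**Related literature.** The closest work is LRS, which contains the only earlier proof at this generality that I know. Three ingredients below appear there. Their Lemma 4 tilts posteriors and restores the prior with a residual belief. Their finite-action case uses the density of the beliefs bounded by a multiple of the prior, a fact from Lipnowski and Mathevet (2018, Lemma 2) that I reprove. Their treatment of ordered models forces R's best responses to be near a target action without making that action uniquely optimal.

What I add is the fixed list of tilts, with one bound that holds at all posteriors, and the observation that approximate witnesses suffice in every compact model. These replace LRS's Lemmas 2–6. That route uses the openness of the barycenter map, semicontinuity and concavity of $\hat w$, two measurable selections with the accompanying graph-measurability arguments, Fatou's lemma, and a division into three cases. My proof that $\hat w(\mu_0)\ge\hat v(\mu_0)$ uses none of them.

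Perturbing toward strict incentives is familiar in finite models. See von Stengel and Zamir (2010) for leadership games, and Zu, Iyer, and Xu (2021) and Li and Lin (2024) for persuasion. With finitely many states and actions, Gradwohl, Hu, and Smorodinsky (2026) characterize exactly when tie-breaking is irrelevant. The weak witnesses defined below act as the second level of a lexicographic belief (Blume, Brandenburger, and Dekel 1991). The cancellation in (3) is the usual way to identify the optimizer selected by a vanishing perturbation (e.g., Attouch 1996), and taking the first suitable element of a dense sequence is a standard way to obtain measurability.

## 2. Equilibrium Payoffs

I use LRS's solution concept, which leaves R free to break ties in any way.

**Definition 1.** An **equilibrium** consists of an experiment $\psi$ together with, for every experiment $\tilde\psi$, measurable maps $\alpha(\cdot,\tilde\psi):M\to\Delta A$ and $\pi(\cdot,\tilde\psi):M\to\Delta\Theta$, such that:

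1. $\psi$ maximizes S's expected payoff given $\alpha$;
2. $\alpha(m,\tilde\psi)$ is concentrated on $A_R^*(\pi(m,\tilde\psi))$ for all $m$ and $\tilde\psi$;
3. for every $\tilde\psi$, the map $\pi(\cdot,\tilde\psi)$ is a conditional distribution of the state given the message under $\mu_0$ and $\tilde\psi$.

LRS show that S's equilibrium payoffs fill the interval $[\hat w(\mu_0),\hat v(\mu_0)]$, crediting the finite-state case to Wu. Only the easy part of that result is needed here. The appendix includes its standard proof.

**Proposition 0 (Payoff bounds).** *An equilibrium exists, and S's payoff in any equilibrium belongs to $[\hat w(\mu_0),\hat v(\mu_0)]$.*

## 3. Uniqueness of the Equilibrium Payoff

The conditions for uniqueness need to hold only at enough beliefs to approximate S's persuasion value.

**Definition 2.** A set $D\subseteq\Delta\Theta$ is **persuasion sufficient** if $\hat v(\mu_0)$ is the supremum of $\int v\,dp$ over the policies $p$ that give probability one to a Borel subset of $D$.

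### 3.1. Potentially unique best responses

**Definition 3.** Let $a\in A_R^*(\mu)$. A belief $\nu$ is

- a **strong witness** for $a$ at $\mu$ if $A_R^*(\nu)=\{a\}$ and $c\nu\le\mu$ for some $c>0$;
- a **witness** if $A_R^*(\nu)=\{a\}$ and $\nu\in\Delta\Theta_0$;
- a **weak witness** if $a$ is the only maximizer of $u_R(\cdot,\nu)$ within $A_R^*(\mu)$ and $\nu\in\Delta\Theta_0$.

The **PUBR property** holds at $\mu$ if, for every $\varepsilon>0$, some $a\in A_R^*(\mu)$ with $u_S(a,\mu)>v(\mu)-\varepsilon$ has a witness. The **strong** and **weak PUBR properties** are defined likewise, using strong and weak witnesses.

The PUBR and strong PUBR properties are those of LRS. The weak property is introduced here because it is all that the proof uses. At any $\mu\in\Delta\Theta_0$, a strong witness is a witness, and a witness is a weak witness.

**Theorem 1 (The PUBR theorem without finiteness).** *Suppose one of the three properties in Definition 3 holds throughout a persuasion-sufficient set $D$. Then $\hat v(\mu_0)$ is S's unique equilibrium payoff.*

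This contains LRS's Theorem 1, which assumes either the strong PUBR property, or the PUBR property together with finiteness of $A$ or $\Theta$.

For intuition, suppose $a$ is optimal at $\mu$, and S tilts $\mu$ toward a belief $\nu'$. Any action that R then chooses is no better than $a$ at $\mu$, so it must be at least as good as $a$ at $\nu'$. If $\nu'$ is close to a witness for $a$, compactness forces that action to be close to $a$. This reasoning holds *however small the tilt is*. So S can take $\nu'$ from a countable dense set of beliefs bounded by multiples of the prior, and shrink the tilt until the added measure lies below $\varepsilon\mu_0$. The tilted posteriors then average to at most $(1+\varepsilon)\mu_0$, and one rarely sent message restores the prior.

**Example 1.** Let $A\subseteq\Theta\subset\mathbb R^d$ be compact, let the prior have full support, and let $u_R(a,\theta)=-\|a-\theta\|^2$. Then $\delta_a$ is a witness for $a$, so Theorem 1 applies whatever S's preferences are. LRS treat this example for finite $A$. Here $A$ could be a circle, all of whose points tie when the posterior mean is its center.

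### 3.2. Ordered models

LRS prove their Theorem 2 separately, as it does not follow directly from their Theorem 1. It does follow from the version above.

**Definition 4.** The environment is **ordered** if $A,\Theta\subseteq\mathbb R$ and two conditions hold. First, $u_R(a,\cdot)-u_R(b,\cdot)$ is strictly increasing whenever $a>b$. Second, at each belief $\mu$, either $u_R(\cdot,\mu)$ is strictly quasiconcave or $u_S(\cdot,\mu)$ is weakly quasiconvex.

**Corollary 1 (Ordered models).** *In an ordered environment, let $\theta_L=\min\Theta_0$ and $\theta_H=\max\Theta_0$. Suppose $A_R^*(\delta_\theta)$ is a singleton for each $\theta\in\{\theta_L,\theta_H\}$ that is an atom of $\mu_0$. Then $\hat v(\mu_0)$ is S's unique equilibrium payoff.*

The reason is that $\delta_{\theta_H}$ and $\delta_{\theta_L}$ are weak witnesses for R's highest and lowest best responses, and one of those two actions is best for S.

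## A. Proofs

I use the following textbook facts (Aliprantis and Border 2006, Chapters 15 and 17). For compact metrizable $X$, the space $\Delta X$ is compact and metrizable, and the finitely supported measures are dense in it. Each $u_i(a,\mu)$ is jointly continuous. By Berge's theorem, $A_R^*$ has nonempty compact values and a closed graph. Hence $v$ is upper semicontinuous and $w$ is lower semicontinuous, so both are Borel.

### A.1. Proofs for Section 2

*Proof of Proposition 0.* Conditional distributions on Polish spaces exist and are almost surely unique. So each experiment $\psi$ has a Bayesian belief map and induces a well-defined distribution of posteriors $p_\psi\in\mathcal I(\mu_0)$. In the other direction, for every bounded Borel $f:\Delta\Theta\to\mathbb R$ and every $p\in\mathcal I(\mu_0)$,
$$
\text{some experiment }\psi\text{ has }\int f\,dp_\psi\ge\int f\,dp. \tag{$*$}
$$

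If $M$ is uncountable, identify it with $\Delta\Theta$, as any two uncountable Polish spaces are Borel isomorphic. Draw $m$ from $p$ and then $\theta$ from $m$. The conditional distribution of $m$ given $\theta$ is an experiment with $p_\psi=p$.

If $M$ is countable, then $\Theta$ is finite, and the same construction works once $p$ is reduced to at most $|\Theta|$ beliefs. The mean of a bounded random vector in Euclidean space lies in the convex hull of its range (Ferguson 1967, Section 2.7). Applying this to $(\mu,f(\mu))$, we may take $p$ to have finite support $\{\mu^1,\dots,\mu^k\}$. If $k>|\Theta|$, there is a nontrivial relation $\sum_jt_j\mu^j=0$. It has $\sum_jt_j=0$, and we choose its sign so that $\sum_jt_jf(\mu^j)\ge0$. Move the weights of $p$ in direction $t$ until one vanishes. This keeps the mean fixed and does not lower $\int f\,dp$. Repeating the step proves $(*)$.

In any equilibrium, conditioning on the message shows that an experiment $\tilde\psi$ pays S between $\int w\,dp_{\tilde\psi}$ and $\int v\,dp_{\tilde\psi}$. Her equilibrium payoff is therefore at most $\hat v(\mu_0)$. Because she chooses optimally, $(*)$ with $f=w$ shows that it is at least $\hat w(\mu_0)$.

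For existence, the measurable maximum theorem (Aliprantis and Border 2006, Theorem 18.19) gives a Borel selection $a^*$ from $A_R^*$ with $u_S(a^*(\mu),\mu)=v(\mu)$ for all $\mu$. Let R update by Bayes' rule and play $a^*$ after every experiment. The upper semicontinuous map $p\mapsto\int v\,dp$ attains its maximum on the compact set $\mathcal I(\mu_0)$. By $(*)$ with $f=v$, some experiment attains this maximum, and it is optimal for S. ∎

### A.2. Proofs for Section 3

*Proof of Theorem 1.* Fix $\varepsilon>0$, a policy $p\in\mathcal I(\mu_0)$, and a Borel set $D'\subseteq D$ with $p(D')=1$. Since $\int\mu(\Theta_0)\,dp(\mu)=1$, we may assume $D'\subseteq\Delta\Theta_0$. Under any of the three hypotheses, the weak PUBR property then holds on $D'$.

**Step 1: List the tilts.** Let $B\subseteq\Delta\Theta_0$ be the convex set of beliefs $\nu$ such that $c\nu\le\mu_0$ for some $c>0$. Conditioning $\mu_0$ on shrinking balls around any $\theta\in\Theta_0$ shows that $\delta_\theta$ is in the closure of $B$. That closure thus contains all finitely supported beliefs on $\Theta_0$, and so equals $\Delta\Theta_0$.

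Let $\nu_1,\nu_2,\dots$ list a countable dense subset of $B$, with each element appearing infinitely often. Every belief in $\Delta\Theta_0$ is then the limit of a subsequence. Choose $c_n\in(0,1/n]$ with $c_n\nu_n\le\varepsilon\mu_0$, and define $T_n\mu=(1-c_n)\mu+c_n\nu_n$. For every belief $\mu$,
$$
T_n\mu\to\mu\qquad\text{and}\qquad T_n\mu\le\mu+\varepsilon\mu_0. \tag{1}
$$

**Step 2: Some tilt works.** I claim that each $\mu\in D'$ has an $n$ with
$$
w(T_n\mu)>v(\mu)-\varepsilon. \tag{2}
$$
Take $a\in A_R^*(\mu)$ that satisfies $u_S(a,\mu)>v(\mu)-\varepsilon$ and has a weak witness $\nu$. Let $b_n\in A_R^*(T_n\mu)$ attain $w(T_n\mu)$. Since $b_n$ is optimal for R at $T_n\mu$ and $a$ is optimal at $\mu$,
$$
c_n\big[u_R(b_n,\nu_n)-u_R(a,\nu_n)\big]\ \ge\ (1-c_n)\big[u_R(a,\mu)-u_R(b_n,\mu)\big]\ \ge\ 0. \tag{3}
$$
Thus $u_R(b_n,\nu_n)\ge u_R(a,\nu_n)$. Pass to a subsequence along which $\nu_n\to\nu$ and $b_n$ converges to some $b$. Then $u_R(b,\nu)\ge u_R(a,\nu)$, and $b\in A_R^*(\mu)$ because $A_R^*$ has a closed graph. As $\nu$ is a weak witness for $a$, it follows that $b=a$. Along the subsequence, therefore,
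$$
w(T_n\mu)=u_S(b_n,T_n\mu)\to u_S(a,\mu)>v(\mu)-\varepsilon,
$$
which proves the claim.

**Step 3: Restore the prior.** For $\mu\in D'$, let $T\mu=T_n\mu$ for the first $n$ satisfying (2). The map $T$ is Borel, since each $T_n$ is continuous and (2) defines a Borel set for each $n$. By (1), $\int T\mu\,dp(\mu)\le(1+\varepsilon)\mu_0$. The difference between the two sides is a nonnegative measure of mass $\varepsilon$, so it equals $\varepsilon\rho$ for some belief $\rho$. Hence
$$
q=\frac{1}{1+\varepsilon}\,p\circ T^{-1}+\frac{\varepsilon}{1+\varepsilon}\,\delta_\rho
$$
is an information policy. By (2) and $w\ge0$,
$$
(1+\varepsilon)\,\hat w(\mu_0)\ \ge\ \int w(T\mu)\,dp(\mu)+\varepsilon w(\rho)\ \ge\ \int v\,dp-\varepsilon .
$$

Let $\varepsilon\to0$ and take the supremum over $p$. Because $D$ is persuasion sufficient, $\hat w(\mu_0)\ge\hat v(\mu_0)$. Proposition 0 completes the proof. ∎

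*Proof of Corollary 1.* Form $D$ from $\Delta\Theta_0$ by deleting $\delta_\theta$ for each $\theta\in\{\theta_L,\theta_H\}$ that is not an atom of $\mu_0$. Every policy $p$ has $p(\Delta\Theta_0)=1$ and $p(\{\delta_\theta\})\le\mu_0(\{\theta\})$, so $p(D)=1$. Hence $D$ is persuasion sufficient. By Theorem 1, it remains to check the weak PUBR property at each $\mu\in D$.

The property is immediate if $A_R^*(\mu)$ is a singleton. Otherwise, the hypothesis implies that $\mu$ is neither $\delta_{\theta_L}$ nor $\delta_{\theta_H}$. For any $a>b$ in $A_R^*(\mu)$, the function $g=u_R(a,\cdot)-u_R(b,\cdot)$ is strictly increasing and has $\int g\,d\mu=0$. Therefore $g(\theta_L)<0<g(\theta_H)$. So $\delta_{\theta_H}$ is a weak witness for $\max A_R^*(\mu)$, and $\delta_{\theta_L}$ is one for $\min A_R^*(\mu)$.

One of these two actions attains $v(\mu)$. If $u_S(\cdot,\mu)$ is quasiconvex, no action between them is better for S than both. If $u_R(\cdot,\mu)$ is strictly quasiconcave, R has no other best response. ∎

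## References

Aliprantis, C. D., and K. C. Border. 2006. *Infinite Dimensional Analysis*. 3rd ed. Springer.

Attouch, H. 1996. "Viscosity Solutions of Minimization Problems." *SIAM Journal on Optimization* 6: 769–806.

Blume, L., A. Brandenburger, and E. Dekel. 1991. "Lexicographic Probabilities and Choice under Uncertainty." *Econometrica* 59: 61–79.

Ferguson, T. S. 1967. *Mathematical Statistics: A Decision Theoretic Approach*. Academic Press.

Gradwohl, R., F. Hu, and R. Smorodinsky. 2026. "Robustness of Persuasion to Receiver Preferences." arXiv:2605.28265.

Kamenica, E., and M. Gentzkow. 2011. "Bayesian Persuasion." *American Economic Review* 101: 2590–2615.

Li, C., and T. Lin. 2024. "Information Design with Unknown Prior." arXiv:2410.05533.

Lipnowski, E., and L. Mathevet. 2018. "Disclosure to a Psychological Audience." *American Economic Journal: Microeconomics* 10 (4): 67–93.

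Lipnowski, E., D. Ravid, and D. Shishkin. 2024. "Perfect Bayesian Persuasion." arXiv:2402.06765. Result numbers and comparisons refer to this version.

von Stengel, B., and S. Zamir. 2010. "Leadership Games with Convex Strategy Sets." *Games and Economic Behavior* 69: 446–457.

Zu, Y., K. Iyer, and H. Xu. 2021. "Learning to Persuade on the Fly: Robustness Against Ignorance." arXiv:2102.10156.
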